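\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title[Number of critical points of multiple Green functions]{The maximal number of nontrivial critical points of multiple Green functions on torus and applications to curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n$ be the multiple Green function of a flat torus $E_\tau$, and $N_n(\tau)$ its number of pairs of nontrivial critical points. Chen, Fu and Lin showed that the critical points are non-degenerate for almost every $\tau$. Chen and Lin then showed that the nontrivial ones are always non-degenerate, deduced $N_n(\tau)\le n$, and asked whether this is optimal for $n\geq4$. We prove that
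\[\lfloor (n+3)/2\rfloor\le\max_\tau N_n(\tau)\le n/2+C\qquad(n\ge2)\]
with an absolute constant $C$. On each fixed torus we obtain the sharp bound $(n+3)/2$ for large $n$, and on the hexagonal torus we compute $N_n$ for all $n$. We also prove a global form of non-degeneracy: every family of nontrivial critical points projects injectively to the $\tau$-plane.
\end{abstract}
\maketitle

\section{Introduction}

For $\tau\in\mathbb H=\{\im\tau>0\}$, put $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$ and $E_\tau=\mathbb C/\Lambda_\tau$. Let $G$ be the solution of $-\Delta G=\delta_0-1/|E_\tau|$ with mean zero. The \emph{multiple Green function}
\[G_n(\boldsymbol z;\tau)=\sum_{j<k}G(z_j-z_k)-n\sum_{j=1}^nG(z_j)\]
is defined on unordered $n$-tuples of distinct points of $E_\tau\setminus\{0\}$.

\medskip
\noindent{\bf Definition.} \cite{CLW} {\it A critical point $\boldsymbol a=\{a_1,\dots,a_n\}$ of $G_n$ is trivial if $\boldsymbol a=-\boldsymbol a$, and nontrivial otherwise.}
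\medskip

We write $N_n(\tau)$ for the number of pairs $\pm\boldsymbol a$ of nontrivial critical points. This number governs the curvature equation
\begin{equation}\label{mfe}
\Delta u+e^u=8\pi n\delta_0\quad\text{on }E_\tau .
\end{equation}

\begin{Theorem}\cite{CLW}\label{A}
The pairs of nontrivial critical points of $G_n$ are in bijection with the even solutions of \eqref{mfe}, and also with those $B\in\mathbb C$ for which the Lam\'e equation $y''=[n(n+1)\wp(z)+B]y$ has unitary monodromy.
\end{Theorem}

There are two basic questions.
\begin{itemize}
\item[(a)] \emph{How large can $N_n(\tau)$ be?}
\item[(b)] \emph{Are the critical points non-degenerate, and how do they depend on $\tau$?}
\end{itemize}
Lin and Wang \cite{LW} proved $N_1\le1$, Eremenko \cite{Er} proved $N_n<\infty$, and Chen and Lin \cite{CL21} proved $N_n=0$ on rectangular tori. For general $n$ and $\tau$, the following is known.

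\begin{Theorem}\cite{CFL}\label{B}
For almost every $\tau$, no critical point of $G_n$ is degenerate.
\end{Theorem}

\begin{Theorem}\cite{CL26}\label{C}
For every $\tau$, the nontrivial critical points of $G_n$ are non-degenerate, and $N_n(\tau)\le n$. This bound is attained for $n=2,3$.
\end{Theorem}

The optimality of the bound $n$ for $n\ge4$ is posed as an open problem in \cite{CL26}. Our main result finds the optimal bound up to an additive constant. In particular, the answer is negative for all large $n$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $n\ge2$,
\[\Big\lfloor\frac{n+3}2\Big\rfloor\le\max_{\tau\in\mathbb H}N_n(\tau)\le\frac n2+C.\]
\end{theorem}

On a fixed torus the constant can be made sharp.

\begin{theorem}\label{fixed}
\begin{itemize}
\item[(1)] For all $n\ge1$,
\[N_n(e^{\pi i/3})=3\Big\lfloor\frac{n-1}2\Big\rfloor-3\Big\lfloor\frac{n-1}3\Big\rfloor+\begin{cases}1&\text{if }n\equiv1 \bmod 3,\\0&\text{otherwise.}\end{cases}\]
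\item[(2)] If $E_\tau$ is not conformal to $E_{e^{\pi i/3}}$, then $\limsup_{n\to\infty}N_n(\tau)/n<\frac12$.
\end{itemize}
Hence $N_n(\tau)\le(n+3)/2$ for every $\tau$ and all $n\ge n_0(\tau)$, with equality for $\tau=e^{\pi i/3}$ and $n\equiv3\bmod 6$.
\end{theorem}

The value $N_3(e^{\pi i/3})=3$ was found in \cite{CL26}. We expect the lower bound in Theorem \ref{main} to be the exact maximum for all $n\geq2$. We do not prove this, and we have not computed $C$.

To state our answer to (b), let
\[F_0=\{\tau\in\mathbb H:0\le\re\tau\le1,\ |\tau-\tfrac12|\ge\tfrac12\}.\]
The lines $r=\frac12$, $r+s=\frac12$ and $r+s=1$ cut $(0,1)\times(0,\frac12)$ into four open triangles. We use the following theorem of C.-S. Lin in the form recorded in \cite[Sections 2 and 4]{CFL}.

\begin{Theorem}\label{D}
There are $n(n+1)/2$ analytic maps $\tau_p:\Omega_p\to F_0$, each $\Omega_p$ being one of these triangles, with the following property. For $\tau\in F_0$ and $(r,s)\in[0,1]\times[0,\frac12]$, a nontrivial critical point with $\sum a_j=r+s\tau$ exists if and only if $(r,s)\in\Omega_p$ and $\tau=\tau_p(r,s)$ for some $p$. Both $p$ and the critical point are then unique.
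\end{Theorem}

By the Hessian formula of \cite{CFL}, the non-degeneracy in Theorem \ref{C} means that each $\tau_p$ is a local diffeomorphism. We make this global.

\begin{theorem}\label{inj}
Each $\tau_p$ is injective, hence a diffeomorphism onto its image. Thus $N_n(\tau)$ is the number of domains $\tau_p(\Omega_p)$ containing $\tau\in F_0$.
\end{theorem}

Theorems \ref{A}, \ref{main} and \ref{fixed} give the following application at once.

\begin{corollary}
On every torus, \eqref{mfe} has at most $n/2+C$ even solutions. For each $n\geq2$ it has at least $\lfloor(n+3)/2\rfloor$ on some torus. On the hexagonal torus their number is given by Theorem \ref{fixed}(1).
\end{corollary}

Our idea is to study three Dirichlet determinants of the Lam\'e equation. Their arguments attach a discrete label to each nontrivial critical point, and a monotonicity inequality shows that the label determines the pair. For large $n$ the labels lie along three arcs of total length $n+O(1)$, and they cannot occupy consecutive positions on an arc, apart from controlled exceptions.

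Several ingredients have precedents. The labels are modelled on the integer angles of the spherical triangles of Eremenko, Mondello and Panov \cite{EMP} and on Fock--Goncharov coordinates, although we use neither theory. The zeros of the determinants are the Lam\'e--Wangerin eigenvalues \cite{Vo}. The three arcs describe the roots of the spectral polynomial in the work of Shapiro, Takemura and Tater \cite{STT}. We also use Hille's Green transform \cite{Hi}, the Liouville--Green method \cite{Ol}, and the area of the amoeba of a line \cite{Pa}.

Section 2 introduces the determinants. Section 3 proves Theorem \ref{inj}. Section 4 proves the lower bound and Theorem \ref{fixed}(1). Section 5 contains estimates uniform in $\tau$, and Section 6 proves the upper bounds.

\section{The Lam\'e equation and its Dirichlet determinants}

\subsection{Notation}
Every flat torus is conformal to some $E_\tau$ with $\tau\in F_0$. Put
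\[\kappa=n(n+1),\quad\nu=n+\tfrac12,\quad(\omega_1,\omega_2,\omega_3)=(1,\tau-1,-\tau),\quad e_j=\wp(\omega_j/2).\]
Unless stated otherwise, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Let $T$ be the closed triangle with vertices $e_j$ and angles $\theta_j$. Let $\CC_j$ be the open cone spanned by $e_j-e_k$ and $e_j-e_l$, and let $\gamma_j$ be the ray from $e_j$ bisecting $e_j+\CC_j$.

Classically, $\xi=(e_3-e_1)/(e_2-e_1)$ maps the interior of $F_0$ conformally onto $\mathbb H$. On the side $\Sigma_j=\{\omega_k\perp\omega_l\}$ of $F_0$ the torus is rectangular, $T$ is a segment with $e_j$ between $e_k$ and $e_l$, and the three rays are defined by continuity. Since $N_n=0$ there, $\tau$ will be an interior point unless we say otherwise. \emph{Cusp $j$} is the cusp of $F_0$ at which $\omega_j/\omega_k\to0$.

With $x=\wp(z)$ and $P=\prod(x-e_j)$ we have $dz=dx/(2\sqrt P)$. A ray from $e_j$ in the closure of $e_j+\CC_j$ lifts to a path joining $0$ to $\pm\omega_j/2$. The side $[e_k,e_l]$, run back and forth, lifts to a loop with period $\pm\omega_j$. Both facts are clear on $\Sigma_k$ and follow in general by continuity.

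We write the Lam\'e equation as
\begin{equation}\label{lame}
y''=\kappa(\wp(z)-b)y .
\end{equation}
By rescaling the lattice and adding a constant to $\wp$ and $b$, we may apply any complex affine map to $x,b,e_j$. We may also permute the indices cyclically, or transpose two of them and conjugate. So we often take $(e_1,e_2,e_3)=(0,1,\xi)$ and argue for one index only.

\subsection{The determinants}
We recall some standard facts \cite{CLW}. Off the $2n+1$ roots of the Lam\'e polynomial, \eqref{lame} has a basis $y_+(z)$, $y_-(z)=y_+(-z)$ with
\[y_\pm(z+\omega)=e^{\pm i\alpha(\omega)}y_\pm(z),\qquad\omega\in\Lambda_\tau.\]
Here $\alpha$ is additive, and one can take $\alpha(\omega)\sim\omega\sqrt{\kappa b}$ as $b\to\infty$. Put $\alpha_j=\alpha(\omega_j)$. The functions $\Delta_j=\cos\alpha_j$ are entire in $b$ and equal $\pm1$ at those roots. We call $b$ \emph{unitary} if it is not such a root and $\alpha$ is real. There are exactly $N_n(\tau)$ unitary points. For the corresponding critical point, $\alpha(1)=-2\pi s$ and $\alpha(\tau)=2\pi r$, up to a common sign and modulo $2\pi$.

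Let $\psi=z^{n+1}+\cdots$ be the solution vanishing at $0$, and set
\[\lambda(\omega)=(\psi\psi')(\omega/2),\qquad\lambda_j=\lambda(\omega_j),\qquad\lambda_j^*=\lambda(\omega_k-\omega_l).\]
These are entire functions of $b$ of order at most $\frac12$. By parity, $2\lambda(\omega)$ is, up to a fixed sign, the Wronskian of $\psi(z)$ and $\psi(z+\omega)$. Also by parity, $\psi$ is a multiple of $y_+-(-1)^ny_-$. Hence $\lambda(\omega)$ is $\sin\alpha(\omega)$ times a nonzero factor independent of $\omega$. This gives, for all $b$,
\begin{equation}\label{id}
\lambda_j^2=\lambda_k^2+\lambda_l^2+2\Delta_j\lambda_k\lambda_l,\qquad\lambda_j\lambda_j^*=\lambda_l^2-\lambda_k^2 .
\end{equation}
If no $\lambda_j$ vanishes, then $b$ is unitary exactly when all $\Delta_j\in(-1,1)$. So we obtain:

\begin{lemma}\label{crit}
If $\lambda_1\lambda_2\lambda_3\ne0$, then $b$ is unitary if and only if the ratios $\lambda_j/\lambda_k$ are real and the $|\lambda_j|$ satisfy the strict triangle inequalities.
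\end{lemma}

Note that $\lambda_j(b)=0$ exactly when $\kappa\omega_j^2b$ is an eigenvalue of $-d^2/ds^2+\kappa\omega_j^2\wp(\omega_js)$ in $L^2(0,1)$. This operator is a bounded perturbation, continuous in $\tau$, of the self-adjoint operator $-d^2/ds^2+\kappa\pi^2/\sin^2\pi s$. The eigenvalues $\pi^2p^2$ ($p>n$) of the latter have growing gaps. Thus $\lambda_j$ has infinitely many zeros, and a zero can be continued along any path in $F_0$ without escaping to infinity. By Hadamard's theorem,
\begin{equation}\label{w}
w_j:=\frac{\partial_b\lambda_j}{\lambda_j}=\sum_{\lambda_j(\mu)=0}\frac1{b-\mu}.
\end{equation}

\subsection{Location of the zeros and of the unitary points}
Along any path, a solution of \eqref{lame} satisfies
\begin{equation}\label{green}
d(y'\bar y)=|y'|^2\,d\bar z+\kappa(x-b)|y|^2\,dz .
\end{equation}

\begin{lemma}\label{zeros}
\begin{itemize}
\item[(1)] For all $\tau\in F_0$ and $b\in T$, $\psi\psi'$ has no zero over $\gamma_j$, and $|\lambda_j|\ge2^{-1/2}\int_{\gamma_j}|\psi'|^2|dz|$.
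\item[(2)] The zeros of $\lambda_j$ lie in $e_j+\CC_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Move $\gamma_j$ to $[0,\infty)$. For $x>0$ the numbers $x-e_k$, $x-e_l$ have arguments $-\phi_1$ and $\phi_2$, in some order, with $\phi_1,\phi_2\in[0,\frac\pi2)$. Moreover $\arg(x-b)\in[-\phi_1,\phi_2]$. Hence
\begin{equation}\label{args}
|\arg\sqrt P|\le\frac\pi4,\qquad\Big|\arg\frac{x-b}{\sqrt P}\Big|\le\frac\pi2,\qquad\Big|\arg\frac{x-b}P\Big|\le\frac\pi2 .
\end{equation}
Now integrate \eqref{green} for $\psi$ from $z=0$ and take real parts.

(2) Let $\lambda_2(b)=0$ and integrate \eqref{green} over $[1,\infty)$. We get
\begin{equation}\label{range}
b\int e^{-i\phi}d\mu_1=\int xe^{-i\phi}d\mu_1+\int e^{i\phi}d\mu_2
\end{equation}
with positive measures $\mu_1,\mu_2$. Here $\phi=\frac12\arg(x-\xi)\in(-\frac\pi2,0)$ is increasing. After multiplication by $\int e^{i\phi}d\mu_1$, the right side has imaginary part
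\begin{equation}\label{double}
\tfrac12\iint(x-x')\sin(\phi(x')-\phi(x))\,d\mu_1d\mu_1+\iint\sin(\phi(x)+\phi(x'))\,d\mu_1d\mu_2 .
\end{equation}
This is negative, so $\im b<0$. The other edge of the cone is treated symmetrically.
\end{proof}

\begin{lemma}\label{inT}
Every unitary point lies in $T$.
\end{lemma}

\begin{proof}
Fix $a\in[-1,1]$. It suffices to show that
\[g(\xi)=\sup\big(\{0\}\cup\{-\im b:\Delta_3(b)=a\}\big)\]
vanishes on $\mathbb H$. If $\Delta_3(b)=a$, some solution has a unimodular multiplier under $\omega_3$. Integrating \eqref{green} over the loop above $[0,1]$ gives \eqref{range} with $\phi=\frac12\arg(\xi-x)$. This $\phi$ ranges over a subinterval of $(0,\frac\pi2)$ of length $\theta_3/2$. So \eqref{double} gives $0\le g\le\theta_3/2$. In particular $g$ is bounded and tends to $0$ on $\mathbb R\setminus[0,1]$.

Integrating instead along a line parallel to $\omega_3$ shows that $b$ is within a locally bounded distance of the ray $\mathbb R_+\omega_3^{-2}$. Since $\omega_3=\pm\int_0^1dx/\sqrt P$, we have $\im\omega_3^{-2}>0$ for $\xi\in\mathbb H\cup(0,1)$. So locally only finitely many roots $b$ have $\im b\le1$, and they stay bounded. Thus $g$ is continuous on $\mathbb H\cup(0,1)$ and subharmonic in $\mathbb H$.

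Let $\xi\in(0,1)$, so that $\omega_1$ is imaginary and $\omega_2$ is real. There are lines parallel to $\omega_1$ and to $\omega_2$ on which $\wp$ is real and finite. By \eqref{green}, $\im\alpha_1\im\alpha_2\neq0$ for $\im b<0$. As $b\to-i\infty$ this product is asymptotic to $\frac\kappa4\im(\omega_3^2)\im b>0$. So it is positive in the whole lower half-plane, and $\im\alpha_3\ne0$ there. Hence $g=0$ on $(0,1)$, and the maximum principle finishes the proof.
\end{proof}

\section{Labels of critical points and global non-degeneracy}

Let $\Gamma_j$ be the path that leaves $e_k$ along $\gamma_k$, turns counterclockwise on a large circle, and returns along $\gamma_l$ to $e_l$. For $b\in T$, Lemma \ref{zeros}(1) allows us to define
\[X_j=i\pi\nu+\int_{\Gamma_j}d\log(\psi\psi'),\qquad m_j=\frac1\pi\im X_j,\qquad u_j=\log|\lambda_j| .\]
Since $\psi\psi'\sim\pm(n+1)x^{-\nu}$ at infinity,
\begin{equation}\label{X}
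X_j=u_l-u_k+i\pi m_j,\quad e^{2X_j}=-\lambda_l^2/\lambda_k^2,\quad X_j'=w_l-w_k,\quad\sum m_j=\nu .
\end{equation}
For $\tau\in\Sigma_j$ the argument of $\psi\psi'$ is constant on the opposite rays $\gamma_k,\gamma_l$, so $m_j=0$. By Lemma \ref{zeros}(2), $X_j$ continues holomorphically to $e_j+\CC_j$. The ratios of the $\lambda_j$ are real exactly when all $m_j\in\frac12+\mathbb Z$. We call $m=(m_1,m_2,m_3)$ the \emph{label} of a unitary point.

Write $[f]=f(b')-f(b)$ and $v\times v'=\im(\bar vv')$.

\begin{lemma}\label{mono}
For distinct $b,b'\in T$ we have $\sum_j[m_j][u_j]>0$. Moreover, $m_j$ strictly decreases along each segment from a point of $T$ to $e_j$, and along each ray from $e_j$ into $e_j+\CC_j$.
\end{lemma}

\begin{proof}
If $b\in T$ and $\lambda_j(\mu)=0$, then $\mu-b\in\CC_j$. So $v_j:=-\overline{w_j}\in\CC_j$ by \eqref{w}. The mean $\tilde v_j$ of $v_j$ over $[b,b']$ also lies in $\CC_j$. The angle from a vector of $\CC_j$ to a vector of $\CC_k$ lies in $(\theta_l,\pi)$. Since $[\log\lambda_j]=-\overline{\tilde v_j}\,[b]$, \eqref{X} gives
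\begin{equation}\label{area}
\pi\sum_j[m_j][u_j]=|b'-b|^2\sum_j\tilde v_j\times\tilde v_k>0 .
\end{equation}
Let $v$ be the direction of one of the stated segments or rays. Along it, $v\times(\mu-b)=v\times(\mu-e_j)$. This is positive for zeros $\mu$ of $\lambda_k$ and negative for zeros of $\lambda_l$. Hence $\pi\partial_vm_j=v\times v_l-v\times v_k<0$.
\end{proof}

Thus $m$ is injective on $T$, and so is $u=(u_1,u_2,u_3)$ modulo constants. The proof also shows that $w_1w_2w_3$ is a non-degenerate triangle containing $0$.

\begin{lemma}\label{pos}
We have $m_j>-\frac12$ on $T$. If $\theta_k=\theta_l$, then $m_j(e_j)<\frac12$ and the zeros of $\lambda_j$ lie on $\gamma_j$.
\end{lemma}

\begin{proof}
Take $j=3$, and first let $\xi=\frac12+ih$ with $h\ge0$. The lattice is rhombic. Its diagonals $[0,\omega_3]$ and $[0,\omega_1-\omega_2]$ are mapped by $\wp$ onto $\gamma_3$ and onto the opposite ray from $e_3$. By \eqref{green}, the zeros of $\lambda_3$ lie on the first open ray and those of $\lambda_3^*$ on the second.

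On $\gamma_3$ we have $|\lambda_1|=|\lambda_2|$ by symmetry. So by \eqref{id}, the points of $\gamma_3$ with $m_3\in\frac12+\mathbb Z$ are exactly the zeros of $\lambda_3$. In particular $m_3(e_3)\notin\frac12+\mathbb Z$. It vanishes for $h=0$, so $|m_3(e_3)|<\frac12$ for all $h$. By Lemma \ref{mono}, for $h>0$ the first zero $\mu$ on $\gamma_3$ has $m_3(\mu)=-\frac12$.

Now continue $\mu$ to an arbitrary $\xi\in\mathbb H$. It stays in $e_3+\CC_3$, and $m_3(\mu)$ stays in $\frac12+\mathbb Z$ by \eqref{id}. Hence $m_3(b)\ge m_3(e_3)>m_3(\mu)=-\frac12$ for $b\in T$.
\end{proof}

So the unitary points have distinct labels in the set
\[\mathcal L_n=\Big\{m\in\{\tfrac12,\tfrac32,\dots\}^3:\sum m_j=\nu\Big\},\qquad\#\mathcal L_n=\frac{n(n+1)}2 .\]

\begin{proof}[Proof of Theorem \ref{inj}]
The unitary point attached to $(r,s)\in\Omega_p$ is unique and lies in $T$, so it depends continuously on $(r,s)$. Its label is therefore constant on $\Omega_p$. If $\tau_p(r,s)=\tau_p(r',s')$, the two unitary points coincide by Lemma \ref{mono}. Then $(r',s')\equiv\pm(r,s)\bmod\mathbb Z^2$, which forces $(r',s')=(r,s)$.
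\end{proof}

\begin{Proposition}\label{all}
Each element of $\mathcal L_n$ is the label of some $\Omega_p$, and each $\tau_p(\Omega_p)$ contains paths tending to all three cusps.
\end{Proposition}

\begin{proof}
On each open side of $\Omega_p$ exactly one $\sin\alpha_j$ vanishes, and each $j$ occurs. Let $(r,s)$ tend to the midpoint of that side. Then $\lambda_j/\lambda_k\to0$ and $\lambda_j/\lambda_l\to0$. By Lemma \ref{zeros}(1), $\tau$ tends to a cusp. Near cusp $k$, rescale so that $\omega_k=1$. Then $\wp$ converges, $T$ and $\lambda_k$ stay bounded, and $|\lambda_j|$ is bounded below by Lemma \ref{zeros}(1). This excludes cusp $k$, and likewise cusp $l$. So $\tau$ tends to cusp $j$.

If two different $\Omega_p$ had the same label, their images would be disjoint, by the preceding proof and the uniqueness of $p$ in Theorem \ref{D}. But two disjoint subdomains of a disc cannot both contain paths to the same three boundary points. So the labels are distinct, and by counting they exhaust $\mathcal L_n$.
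\end{proof}

\section{Critical points on rhombic tori}

\begin{lemma}\label{acute}
For $b\in T$, the angles $\beta_j$ of the triangle $w_1w_2w_3$ are acute.
\end{lemma}

\begin{proof}
Fix the barycentric coordinates of $b$. The $\beta_j$ are then bounded harmonic functions of $\xi\in\mathbb H$. By the maximum principle and symmetry, it suffices to show that on $\Sigma_3$ the triangle is non-degenerate, with $\beta_1,\beta_2<\frac\pi2$ and $\beta_3\le\frac\pi2$.

Let $\xi\in(0,1)$. For real $b$, $\lambda_1$ is imaginary, $\lambda_2$ is real and $\lambda_3^*=\overline{\lambda_3}$. So \eqref{id} gives
\[|\lambda_3|^2=|\lambda_1|^2+|\lambda_2|^2=|\lambda_2\pm\lambda_1|^2 .\]
By Lemma \ref{zeros} and Hurwitz's theorem, the zeros of $\lambda_1$, $\lambda_2$, $\lambda_3$ lie in $(-\infty,0)$, $(1,\infty)$, $\{\im b\geq0\}$ respectively. The displayed identity excludes real zeros of $\lambda_3$. On $T$ write $|\lambda_1|=|\lambda_3|\sin\vartheta$ and $|\lambda_2|=|\lambda_3|\cos\vartheta$ with $0<\vartheta<\frac\pi2$. Then $w_1>0>w_2$, $\vartheta'>0$, and
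\[w_1-\re w_3=\vartheta'\cot\vartheta,\qquad w_2-\re w_3=-\vartheta'\tan\vartheta .\]
So all the claims follow from $\im w_3\ge\vartheta'$.

To prove this, use the genus zero products. In the lower half-plane $\log|\lambda_3|$ equals the Poisson integral of its boundary values, and $\log|\lambda_2\pm\lambda_1|$ is at most the same integral. So $(\lambda_2\pm\lambda_1)/\lambda_3$ has modulus at most $1$ there, and modulus $1$ on $\mathbb R$. Its argument is therefore nonincreasing on $\mathbb R$. This says $\pm\vartheta'-\im w_3\le0$.
\end{proof}

The vector from the orthocentre to $w_j$ is $-i\cot\beta_j\,(w_l-w_k)$. Hence
\begin{equation}\label{cot}
du_j-du_k=\pi(\cot\beta_j\,dm_j-\cot\beta_k\,dm_k).
\end{equation}
Since $\sum\cot\beta_j\cot\beta_k=1$, the map $(m_1,m_2)\mapsto(u_1-u_3,u_2-u_3)$ has Jacobian $\pi^2$. Let $\mathbf 1_j$ be the standard basis of $\mathbb R^3$, and regard
\[h_j=|\lambda_j|/(|\lambda_k|+|\lambda_l|)\]
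as a function on $m(T)$. By \eqref{cot}, $h_j$ increases in the directions $\mathbf 1_j-\mathbf 1_k$ and $\mathbf 1_j-\mathbf 1_l$.

\begin{lemma}\label{tri}
Suppose that $T$ is isosceles.
\begin{itemize}
\item[(1)] Each line $m_j=\mathrm{const}$ meets $m(T)$ in a connected set.
\item[(2)] If $s\ge1$ and the three points $m^0+s\mathbf 1_j$ lie in $m(T)$, then $h_j(m^0+s\mathbf 1_j)>1$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $j=3$. The function $m_3$ strictly increases along the segments from $e_3$ to $[0,1]$. So it suffices to show that $m_3$ is concave on $[0,1]$. There,
\[\pi m_3''=\sum_{\lambda_1(\mu)=0}\im(b-\mu)^{-2}-\sum_{\lambda_2(\mu)=0}\im(b-\mu)^{-2}.\]
We have $\arg(b-\mu)\in(0,\frac\pi2)$ in the first sum and $\arg(b-\mu)\in(\frac\pi2,\pi)$ in the second. This follows from Lemma \ref{zeros}(2) at a non-obtuse vertex, and from Lemma \ref{pos} at an obtuse one. Thus $m_3''<0$.

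(2) By (1), the solid triangle with these vertices lies in $m(T)$. If the claim fails, then all $h_j\le1$ on it. Its image in the plane of $(u_1-u_3,u_2-u_3)$ is compact and has area $\pi^2s^2/2$. But the set where all $h_j\le1$ has area
\[\int_{\mathbb R}\log\frac{1+e^t}{|1-e^t|}\,dt=\frac{\pi^2}2,\]
and its compact subsets have smaller area.
\end{proof}

Suppose $\theta_1=\theta_2$. The reflection of $T$ exchanges $m_1$ with $m_2$ and $u_1$ with $u_2$. By Lemma \ref{mono}, $m_1-m_2$ and $u_1-u_2$ have the same sign and vanish only on the axis. By Lemma \ref{pos},
\begin{equation}\label{axis}
(s,s,\nu-2s)\in m(T),\ \ s\le s'\le\tfrac n2\quad\Longrightarrow\quad(s',s',\nu-2s')\in m(T).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
The curve $\theta_1=\theta_2$ separates cusps $1$ and $2$. By Proposition \ref{all}, it contains a $\tau$ at which $(\frac12,\frac32,n-\frac32)$ is a label. The mirror image $(\frac32,\frac12,n-\frac32)$ is then a label too. By Lemma \ref{tri}(1) and \eqref{axis}, $m(T)$ contains $(s,s,\nu-2s)$ for $1\le s\le\frac n2$.

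At the first label $|\lambda_1|<|\lambda_2|$, so $|\lambda_3|<2|\lambda_2|$. If $n\ge3$, move along $m_2=\frac32$ to the axis, and then along the axis with $s$ increasing. By \eqref{cot}, $u_3-u_2$ decreases. So $|\lambda_3|<2|\lambda_2|=2|\lambda_1|$ on the axis for $s\ge\frac32$. By Lemma \ref{crit}, each $s\in\frac12+\mathbb Z$ in $[\frac32,\frac n2]$ gives a unitary point. Altogether we have $2+\lfloor\frac{n-1}2\rfloor$ unitary points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}(1)]
Now $T$ is equilateral, so all permutations of the indices act, and $m(T)$ contains $(\frac\nu3,\frac\nu3,\frac\nu3)$. By \eqref{axis}, every $m$ with sum $\nu$ and
\begin{equation}\label{hex}
\tfrac12\le m_1\le m_2=m_3
\end{equation}
lies in $m(T)$, and there $|\lambda_1|\le|\lambda_2|=|\lambda_3|$. So all elements of $\mathcal L_n$ of the form \eqref{hex}, and their permutations, are labels. We show that there are no others.

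A label with $m_1>m_2=m_3$ and its permutations would contradict Lemma \ref{tri}(2), with $s=m_1-m_2$. Suppose a label has $m_1<m_2<m_3$. Put $a=\frac12(m_2+m_3-1)\ge m_1+1$ and $m^0=(m_1,a,a)$. The points $m^0+\mathbf 1_2$ and $m^0+\mathbf 1_3$ lie between the labels $(m_1,m_3,m_2)$ and $(m_1,m_2,m_3)$. Hence $h_2<1$ at the first and $h_3<1$ at the second. The point $m^0+\mathbf 1_1$ satisfies \eqref{hex}, so $h_1<1$ there. This again contradicts Lemma \ref{tri}(2).

Finally, \eqref{hex} with $m_2=q+\frac12$ means $\frac{n-1}3\le q\le\frac{n-1}2$. Each integer $q$ gives three labels, except that $q=\frac{n-1}3$ gives one.
\end{proof}

\section{Uniform estimates for large $n$}

From now on $(e_1,e_2,e_3)=(0,1,\xi)$ and $\theta_1\ge\theta_2\ge\theta_3$. Put $R=|\xi|\ge1$ and $\eta=\pi-\theta_1\le2\theta_2$. In this section $c,C$ and $\asymp$ refer to absolute positive constants, unless stated otherwise. For $b\in T$ put
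\begin{gather*}
\rho=1+|b|,\qquad\rho_j=|b-e_j|,\qquad M=n/\sqrt{R\rho},\qquad S=M\rho,\\
\sigma_j=M\rho_j,\qquad S_j=\min(\sigma_k,\sigma_l),\qquad\sigma=\min_j\sigma_j,\\
A_j=\rho_j|e_k-e_l|,\qquad A=\max_jA_j\asymp R\rho,\qquad H_j=\log(2A/A_j).
\end{gather*}
The $A_j$ satisfy the triangle inequalities, and $A_j/A\le C\sigma_j/S$. If $A_j/A$ is small, then $S_j\asymp S$. If $\sigma\ge2$, then
\begin{equation}\label{H}
H_j\le C\log S_j\quad(j=1,2),\qquad H_3\le C\log(S_3\rho).
\end{equation}
With the branch of the root that behaves like $1/x$ at infinity, define
\[I_j(b)=i\pi-\int_{\Gamma_j}\sqrt{(x-b)/P}\,dx .\]
It is continuous in $\xi$ and $b\in T$, also for degenerate $T$. We have $\sum I_j=i\pi$ and $I_j(e_j)=0$.

\begin{lemma}\label{LG}
If $b_0\in T$ and $S_j(b_0)\ge C$, then
\[|X_j-\sqrt\kappa I_j|\le C/S_j(b_0)\quad\text{for }|b-b_0|\le\tfrac1{100}\min(\rho_k,\rho_l)(b_0).\]
\end{lemma}

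\begin{proof}
Put $d\varsigma=\sqrt{\kappa(x-b)}\,dz$ and $1+q=\psi'/(\sqrt{\kappa(x-b)}\,\psi)$, with the sign for which $q=O(1/n)$ at $x=\infty$. Then
\[\frac{dq}{d\varsigma}=-(2+q)q-\epsilon(1+q),\qquad d\log(\psi\psi')=\Big(2+\frac{q^2}{1+q}\Big)d\varsigma,\]
where $|\epsilon|^2=|P|/(\kappa|x-b|^3)$. Come in from infinity along $\gamma_k$, along $\gamma_l$, or along a radial ray in $|x|\ge20R$. On these paths $\re d\varsigma\ge\frac12|d\varsigma|$; for $\gamma_k,\gamma_l$ this follows from \eqref{args}. So while $|q|\le\frac1{10}$,
\begin{equation}\label{energy}
d|q|^2\le(-|q|^2+C|\epsilon|^2)|d\varsigma| .
\end{equation}
On the radial rays $|\epsilon|\le C/n$. On $\gamma_h$ ($h=k,l$), at distance $s$ from $e_h$, we have $|x-b|\asymp\rho_h+s$ and $|P|\le Cs(a+s)(R+s)$. Here $a=1$ for $h=1,2$ and $a=R$ for $h=3$. Therefore
\[\sup_{\gamma_h}|\epsilon|+\int_{\gamma_h\cap\{|x|\le20R\}}|\epsilon|^2|d\varsigma|\le\frac{C\sqrt{R(a+\rho_h)}}{n\rho_h}\le\frac C{\sigma_h}+\frac Cn\le\frac C{S_j}.\]
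By \eqref{energy}, $|q|\le C/S_j$ on $\gamma_h$ and $|q|\le C/n$ for $|x|\ge20R$. So $\psi\psi'$ has no zeros there, and we may use the circle $|x|=20R$ in $\Gamma_j$. This circle has $\varsigma$-length $O(n)$. Integrating \eqref{energy} on the two rays, we get $\int_{\Gamma_j}|q|^2|d\varsigma|\le C/S_j$. Finally, $2d\varsigma=-\sqrt{\kappa(x-b)/P}\,dx$ and $\nu-\sqrt\kappa=O(1/n)$.
\end{proof}

Put $t_j=-I_k'/I_j'$ and $\varpi_j=\angle e_je_kb+\angle e_je_lb$.

\begin{lemma}\label{I}
The following hold on $T\setminus\{e_1,e_2,e_3\}$.
\begin{itemize}
\item[(1)] $|I_j'|\asymp(R\rho)^{-1/2}\max(H_k,H_l)$, and the values of $I_j'$ lie in a sector of opening $3\pi/4$.
\item[(2)] $|t_j|\le CH_j$ and $\varpi_k\le\pi\re t_j\le\pi-\varpi_l$. If $H_1,H_2,H_3$ are bounded, then $\im t_j$ is bounded away from $0$. On the disc of radius $c\min_h\rho_h$ about $b$, $|I_j'|$ varies by a bounded factor and $t_j$ by a bounded amount.
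\item[(3)] $0\le\im I_1\le\eta$ and $|I_3-i\pi|\le C\sqrt{\rho/R}$.
\item[(4)] On $[0,1]$, $\re I_1\ge c\rho_1/\sqrt R$ and $-\re I_2\ge c\eta\rho_2/\sqrt R$.
\item[(5)] There is an absolute $\rho_*$ such that for $\rho\ge\rho_*$,
\[|\re I_3|\le C/\sqrt{R\rho},\qquad-\re I_1\ge c\sqrt{\rho/R}\,\log\rho .\]
\end{itemize}
\end{lemma}

\begin{proof}
Contracting $\Gamma_3$ to $[0,1]$ gives, with principal roots,
\begin{equation}\label{I3}
I_3=i\pi-i\int_0^\pi\frac{\sqrt{b-x}}{\sqrt{\xi-x}}\,d\phi,\qquad x=\sin^2\frac\phi2 .
\end{equation}
Let $\mathbf K(\chi)=\int_0^{\pi/2}(1-\chi\sin^2\phi)^{-1/2}d\phi$. The usual reduction to Legendre form gives
\[(I_j')^2=\frac{-\mathbf K(\chi)^2}{(e_l-b)(e_k-e_j)},\quad t_j=\frac{i\mathbf K(1-\chi)}{\mathbf K(\chi)}\in F_0,\quad\chi=\frac{(e_l-e_k)(b-e_j)}{(e_l-b)(e_k-e_j)} .\]
Here $|\chi|=A_j/A_l$, $|1-\chi|=A_k/A_l$ and $\arg\chi=\varpi_k\in[0,\pi]$. The function $\mathbf K$ has no zeros in the closed upper half-plane. The size and variation statements in (1) and (2) follow from this and from its classical expansions at $0,1,\infty$. In particular $\pi it_j=\log(\chi/16)+O(\chi)$ near $\chi=0$.

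The function $\pi\re t_j-\arg\chi$ is bounded and harmonic for $\chi\in\mathbb H$, with nonnegative boundary values. So $\pi\re t_j\ge\varpi_k$. The upper bound is the symmetric statement for $1-t_j=-I_l'/I_j'$.

By \eqref{I3} and relabelling, $I_j'$ lies in a sector of opening $(\pi+\theta_j)/2$. This suffices for $j=2,3$. By Lemma \ref{LG}, $I_j=\lim_{n\to\infty}X_j/n$. Since $\overline{X_1'}\in\CC_2-\CC_3$, the values of $I_1'$ lie in a sector of opening $\eta\le2\pi/3$.

The same limit and Lemma \ref{pos} give $\im I_j\ge0$, so $\im I_1\le\pi$. For fixed barycentric coordinates of $b$, $\im I_1$ is harmonic in $\xi\in\mathbb H$ and vanishes on $\Sigma_1=\{\xi<0\}$. Hence $\im I_1\le\pi-\arg\xi=\eta$. The rest of (3) follows from \eqref{I3}.

Moving the contour shows that $2I_j$ is the integral of $\sqrt{(x-b)/P}\,dx$ around $[e_j,b]$. For $b\in[0,1]$ this gives
\begin{equation}\label{base}
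I_1=i\int_0^b\sqrt{\frac{b-x}{x(1-x)}}\frac{dx}{\sqrt{\xi-x}},\qquad I_2=-\int_b^1\sqrt{\frac{x-b}{x(1-x)}}\frac{dx}{\sqrt{\xi-x}} .
\end{equation}
Since $\theta_1\le\arg(\xi-x)\le\pi-\theta_2$, (4) follows.

For (5), move along the segment from $[0,1]$ through $b$ to $e_3$. Where $\rho$ is large, \eqref{I3} gives $i\,dI_3=(1+O(1/\rho))|dI_3|$ with $|dI_3|\asymp|db|/\sqrt{R\rho}$. Integration from $b$ to $e_3$ gives the first bound. There we also have $\im t_3\ge c\log\rho$, so $-\re dI_1=\re(t_3\,dI_3)\ge c\log\rho\,|dI_3|$. Where $\rho$ is bounded, $|I_1|\le C/\sqrt R$ by (1). The second bound follows by integration.
\end{proof}

Call $b\in T$ \emph{regular} if $\sigma\ge K$, where $K$ is a sufficiently large constant. The \emph{depth} of $b$ is $d=\max u_h-\min u_h$. Its \emph{type} is an index $j$ with $u_j=\min u_h$. At a unitary point of type $j$, the triangle inequalities give
\begin{equation}\label{width}
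|\re X_j|=|u_k-u_l|\le\min(\log2,\,2e^{-d}).
\end{equation}

\begin{lemma}\label{depth}
There are small $\varepsilon_j>0$ such that at regular points of $V_j=\{A_j<\varepsilon_jA\}$,
\[\max_hu_h-u_j\ge cS\log(2\rho).\]
Hence regular unitary points in $V_j$ have type $j$, and $H_j\le C(1+d)$ at all regular points. For $j=1$ we assume $\eta\ge\eta_0>0$, and all constants may depend on $\eta_0$.
\end{lemma}

\begin{proof}
For $j=1,2$, use Lemma \ref{I}(4) at $e_j$, then Lemma \ref{I}(1) to pass to $V_j$, and then Lemma \ref{LG}. For $j=3$ and $\rho\ge\rho_*$, use Lemma \ref{I}(5). If $b\in V_3$ and $\rho<\rho_*$, then $R$ is bounded and $\rho_3\le C\varepsilon_3$. In that case use continuity and
\[-\re I_1(e_3)=\operatorname{arccosh}(|\xi|+|\xi-1|)\ge\operatorname{arccosh}2 .\]
The last assertions follow from \eqref{width} and \eqref{H}.
\end{proof}

The next lemma is the source of the gaps between labels.

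\begin{lemma}\label{gap}
Let $b,b'$ be regular unitary points of type $j$ with $|[m_j]|\le2$. Let $\sigma$ and $d$ denote the smaller of their two values. Then $|b-b'|\le C\sigma^{-1}\min_h\rho_h$, and
\[\Big|[m_k]+\re t_j\big(\tfrac{b+b'}2\big)\,[m_j]\Big|\le C\big(H_je^{-d}+\sigma^{-2}\log\sigma\big).\]
\end{lemma}

\begin{proof}
By \eqref{width} and Lemma \ref{LG}, $|[I_j]|\le C/n$. By Lemma \ref{I}(1), $|b-b'|\le C/M$, with $M$ taken at the point where $\rho$ is larger. This proves the first claim, and shows that all our scales are comparable on $[b,b']$. Cauchy's estimate in Lemma \ref{LG} gives
\[[X_j]=\sqrt\kappa[I_j]+O(S_j^{-2}),\qquad[X_k]=\sqrt\kappa[I_k]+O(\sigma^{-2}).\]
Let $t$ be the value of $t_j$ at the midpoint. Expand $[I_k]=-\int t_j\,dI_j$ about the midpoint. The linear term integrates to zero, so Lemma \ref{I}(2) gives $[I_k]=-(t+O(\sigma^{-2}))[I_j]$. Taking imaginary parts,
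\[\pi\big([m_k]+\re t\,[m_j]\big)=-\sqrt\kappa\,\im t\,\re[I_j]+O(\sigma^{-2}).\]
By \eqref{width}, the first term on the right is at most $CH_j(e^{-d}+S_j^{-2})$ in modulus. By \eqref{H} this suffices, unless $j=3$ and $\rho\ge S_3^4$. In that case Lemma \ref{I}(5) bounds the term by $CS_3\rho^{-1}\log\rho\le CS_3^{-2}$.
\end{proof}

\section{Upper bounds for the number of critical points}

Since $N_n\le\#\mathcal L_n$, we may assume that $n$ is large.

\begin{lemma}\label{irr}
The number of non-regular unitary points is at most $C(K)\log^2n$. If $\eta\ge\eta_0$, it is at most $C(K,\eta_0)$.
\end{lemma}

\begin{proof}
Constants here may depend on $K$. Let $K'$ be much larger than $K$.

Suppose first that $S(b)\le K'$. Move from $b$ towards $e_3$ until $S=10K'$. There $\rho\ge100$ and $S_3\asymp S$. So Lemmas \ref{mono}, \ref{LG} and \ref{I}(3) give $m_3(b)\ge\nu-CK'$. Only boundedly many labels satisfy this.

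Otherwise $S>K'$ and $\sigma_j<K$ for some $j$, so that $A_j/A$ is small. Assume that $j\ne1$ or $\eta\ge\eta_0$; in the latter case constants may depend on $\eta_0$. Lemmas \ref{LG} and \ref{I}(1) give $\frac\pi2\le\pi m_j\le C\sigma_j+C/S$. Thus $m_j\le C$ and $\sigma_j\ge c$.

If $\theta_h$ is bounded away from $\pi$, then \eqref{w} and Lemma \ref{zeros}(2) give
\begin{equation}\label{harnack}
|w_h|\asymp\sum_{\lambda_h(\mu)=0}\frac1{\rho_h+|\mu-e_h|},\qquad|w_h'|\le\frac{C|w_h|}{\rho_h}.
\end{equation}
At points with $\sigma_j=K$ we have $|w_h|\le\max_p|X_p'|\le CM\log(S\rho)$. Estimate \eqref{harnack} applies to $h=j$ and to at least one other index, and $|X_j'|\asymp M$. Hence all $|X_p'|\le CM\log(S\rho)$ for $c/2\le\sigma_j\le K$. Together with Lemma \ref{depth} at $\sigma_j=K$, this shows that our unitary points have type $j$ and depth $d\ge cS\log(2\rho)$.

If two of them have the same $m_j$, then $|[X_j]|\le4e^{-d}$. So $|b-b'|\le Ce^{-d}/M$ and $|[X_k]|\le Ce^{-d}\log(S\rho)<\pi$. Their labels agree, so they coincide. Thus there are boundedly many such points.

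It remains to treat $j=1$ for arbitrary $\eta$. For $h=2,3$, move from $b$ towards $e_h$ until $\sigma_1=K$. Lemmas \ref{mono}, \ref{LG} and \ref{I}(1) give
\[\pi m_h(b)\ge\sqrt\kappa\im I_h(e_1)-C\log n .\]
Since $\im(I_2+I_3)(e_1)=\pi$, this leaves at most $C\log^2n$ labels.
\end{proof}

\begin{Proposition}\label{thick}
If $\eta\ge\eta_0>0$, then $N_n(\tau)\le n/2+C(\eta_0)$.
\end{Proposition}

\begin{proof}
Constants may depend on $\eta_0$. We choose a large $D$ and then a much larger $K$. By Lemma \ref{irr} we need only count regular unitary points. Call such a point \emph{deep} if $d\ge D$. Put $W=T\setminus\bigcup V_j$.

{\bf Step 1.} We show that distinct deep points of type $j$ have $|[m_j]|\ge2$.

A regular unitary point satisfies $\operatorname{dist}(b,[0,1])\ge c\min(\rho_1,\rho_2)$. Otherwise Lemma \ref{I}(1),(4) and Lemma \ref{LG} would give $u_3-\max(u_1,u_2)\ge cK>\log2$. As $\eta\ge\eta_0$, it follows that $\im b\ge c\min(\rho_1,\rho_2)$. Hence $\varpi_1\ge\angle e_1e_2b\ge c$ if $b\notin V_1$, and $\varpi_2\ge\angle e_2e_1b\ge c$ if $b\notin V_2$. If $b\notin V_3$, the distances from $b$ to the lines $e_1e_3$ and $e_2e_3$ add up to at least $c\rho_3/R\ge c\rho$. So $\varpi_3\ge c$.

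A point of type $j$ lies outside $V_k\cup V_l$, so $c\le\re t_j\le1-c$ there. Suppose $|[m_j]|\le1$. By Lemmas \ref{depth} and \ref{gap}, the integer $[m_k]$ is within $c/2$ of $-\re t_j\,[m_j]$. This forces $[m_j]=[m_k]=0$, so the points coincide.

{\bf Step 2.} We show that regular points $b,b'$ of depths $d,d'$ satisfy
\begin{equation}\label{lip}
|[m]|\le C(d+d').
\end{equation}

At regular points $m_1+m_2\le CS$ by Lemma \ref{I}(3). On $W$ we have $\rho\le C$, so $S$ is comparable to its minimum over $T$. On $\bigcup V_j$ we have $S\le Cd$. With Lemma \ref{pos}, this proves \eqref{lip} unless $b,b'\in W$.

If $b,b'\in W$, then $\rho$ and all $H_h$ are bounded on $[b,b']$. There $|w_h|+|w_h'|\le CM$ by Lemma \ref{LG} and \eqref{harnack}, so $|[m]|\le CM|b-b'|$. The sum on the right of \eqref{area} is the mean of $\sum_jv_j(a)\times v_k(a')$ over $a,a'\in[b,b']$. This function is nonnegative and has Lipschitz constant at most $CM^2$. For $a=a'$ it equals $|X_3'|^2|\im(X_1'/X_3')|$, which is at least $cM^2$ by Lemmas \ref{LG} and \ref{I}(2). So its mean is at least $cM^2$. Hence $\sum[m_j][u_j]\ge c|[m]|^2$, and \eqref{lip} follows because $\sum[m_j]=0$.

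By \eqref{lip}, only boundedly many regular unitary points are not deep.

{\bf Step 3.} For each type $j$ that occurs among deep points, choose such a point $b_j$ with largest $m_j$. Call this value $p_j$, and call the depth $d_j$. We show that
\begin{equation}\label{sum}
\sum p_j\le n+C .
\end{equation}

In this step $j\neq k$ are arbitrary. Put $a_{jk}=m_j(b_k)-p_j$. Modulo constants, $u(b_j)=-d_j\mathbf 1_j+O(1)$. So Lemma \ref{mono} and \eqref{lip} give $d_ja_{jk}+d_ka_{kj}\ge-C(d_j+d_k)$, that is,
\[\frac{a_{jk}+C}{d_k}+\frac{a_{kj}+C}{d_j}\ge0 .\]
If three types occur, add the three inequalities and use $\sum_{j\ne k}a_{jk}=\nu-\sum p_j$ for each $k$. If two types occur, we may assume $a_{jk}\ge-C$, and then $p_j+p_k\le m_j(b_k)+m_k(b_k)+C\le\nu+C$. The case of one type is trivial.

By Step 1 there are at most $p_j/2+1$ deep points of type $j$. The proposition follows from \eqref{sum}.
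\end{proof}

\begin{Proposition}\label{thin}
Along any sequence with $n\to\infty$ and $\eta\to0$, we have $\limsup N_n(\tau)/n\le\frac13$.
\end{Proposition}

\begin{proof}
By Lemma \ref{irr} we count only regular unitary points. By Lemmas \ref{depth} and \ref{gap}, for $j=2,3$ at most $C$ points of type $j$ share a value of $m_j$. At most $C\log(2n/m_1)$ points of type $1$ share a value of $m_1$, because $m_1\le Cn\rho_1$ when $\rho_1\le\frac12$. By Lemmas \ref{LG} and \ref{I}(3),
\begin{equation}\label{m1}
\tfrac\pi2\le\pi m_1\le\sqrt\kappa\,\eta+C/\sigma .
\end{equation}
So there are $o(n)$ points of type $1$, and we ignore them. Fix a small $\epsilon>0$ and pass to a subsequence of one of two kinds.

\emph{Case 1: $R\to\infty$.} Points with $\rho\le\epsilon R$ have $m_2\le\nu-m_3\le C\sqrt\epsilon\,n$. Points with $\rho_3\le\epsilon R$ have type $3$ and $m_3\le C\epsilon n$. Discard these $O(\sqrt\epsilon\,n)$ points. The others lie in $V_3$, so they have type $3$ and $m_3\le n$.

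\emph{Case 2: $\xi\to\xi_0\le-1$.} Discard the points within $\epsilon$ of a vertex. By Lemma \ref{LG} and the continuity of $I_j$, there are at most $\epsilon'n+o(n)$ of them, where $\epsilon'\to0$ as $\epsilon\to0$. For $\xi=\xi_0$, \eqref{base} shows that $I_1>0$ and $|I_2|\le|I_2(0)|$ on $(0,1)$, and that $I_2(0)\in i\mathbb R_+$. So the remaining points near $(0,1)$ have type $2$ and $\pi m_2\le n|I_2(0)|+o(n)$. Symmetrically, those near $(\xi_0,0)$ have type $3$ and $\pi m_3\le n|I_3(0)|+o(n)$. Here $|I_2(0)|+|I_3(0)|=\pi$.

In both cases the remaining points have $\sigma\ge cn$ and $d\ge cn$, with constants now depending on $\epsilon$ and the sequence. If any remain, \eqref{m1} gives $\eta\ge c/n$. Those of type $3$ have $\re b\le-cR$, so $\varpi_1\ge\angle e_1e_2b\ge c\eta$ and $\varpi_2\to\pi$. Symmetrically, those of type $2$ have $\varpi_1\ge c\eta$ and $\varpi_3\to\pi$. The same holds at the midpoint of two points of the same type.

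Take two of them, of type $j$, with $|[m_j]|\le2$. Lemmas \ref{I}(2), \ref{depth} and \ref{gap} give
\[\big|[m_1]+\vartheta[m_j]\big|\le Cn^{-2}\log n,\qquad\text{where } c/n\le\vartheta=o(1).\]
As $[m_1]$ is an integer, $[m_j]=[m_1]=0$. So the values of $m_j$ differ by at least $3$, and at most $n/3+o(n)$ points remain. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
By Proposition \ref{thin}, there are $\eta_0>0$ and $n_0$ such that $N_n(\tau)\le n/2$ whenever $\eta<\eta_0$ and $n\ge n_0$. Proposition \ref{thick} covers $\eta\ge\eta_0$, and $N_n\le\#\mathcal L_n$ covers $n<n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}(2)]
We may assume that the torus is not rectangular. Constants now depend on $\tau$. Choose $j$ with $\theta_k\ne\theta_l$, and a small $\epsilon>0$. A regular unitary point of type $j$ with $m_j\le\epsilon n$ has $\rho_j\le C\epsilon$ and $|\re I_j|\le C|I_j|/K$. By \eqref{I3}, the curve $\re I_j=0$ is tangent at $e_j$ to the bisector of $T$. So for $\epsilon$ small and $K$ large, $\varpi_k$ is close to $\theta_l+\theta_j/2$ and $\varpi_l$ is close to $\theta_k+\theta_j/2$. Thus $\re t_j$ is close to
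\[\frac12+\frac{\theta_l-\theta_k}{2\pi}\notin\tfrac12\mathbb Z .\]
By Lemma \ref{gap}, the values of $m_j$ at such points differ by at least $3$. Hence there are at most $p_j'/2-\epsilon n/6+C$ deep points of type $j$. Here $p_j'=\max(p_j,\epsilon n)$, with $p_j=0$ if the type does not occur.

Inequality \eqref{sum} holds with $p_j'$ in place of $p_j$. Indeed, if $p_j<\epsilon n$, take for $b_j$ the point of $V_j$ with $I_j=i\pi\epsilon$. Step 3 uses only that $b_j$ is regular, deep, and satisfies $u(b_j)=-d_j\mathbf 1_j+O(1)$ modulo constants. Therefore $N_n(\tau)\le(\frac12-\frac\epsilon6)n+C$.
\end{proof}

\end{document}
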